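# Classification of Coarse Priorities Such That Optimal Tie-Breaking is Strategyproof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the assignment of objects whose priorities contain ties. Priorities are *solvable* if some strategyproof mechanism always selects a stable matching that no other stable matching Pareto dominates. Ehlers and Westkamp (2018) proved that, under two conditions, solvable priorities are of three possible types: strict, house allocation with existing tenants, or task allocation with unqualified agents. The first two types are solvable. The third was left open.

We prove that task allocation is unsolvable once the number of unqualified agents exceeds an absolute constant. This completes their classification for all sufficiently large markets. We also show that without conditions on the priorities, deciding solvability is coNP-hard and no finite list of forbidden patterns characterizes it.

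## 1 Introduction

Institutions that assign school seats, housing or jobs usually rank applicants by a few coarse criteria, so many applicants are tied. The standard practice is to break ties in advance and run deferred acceptance (DA). This is strategyproof and stable, but it can be wasteful: another stable matching may be better for some agents and worse for none. A stable matching with no such improvement is called *constrained efficient*.

Erdil and Ergin [EE08] showed that for some priorities, no strategyproof mechanism is constrained efficient. Priorities that do admit such a mechanism are called *solvable*. This paper asks: *which priorities are solvable?*

Our starting point is the work of Ehlers and Westkamp [EW18], who impose two conditions.

- **(A)** Either there are no ties, or some object has a tie among at least four agents.
- **(B)** If one object ranks $i$ strictly above $j$, then some object ranks $j$ strictly above $i$.

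They prove that solvable priorities satisfying (A) and (B) belong to one of three types.

- *Strict:* there are no ties.
- *House allocation with existing tenants (HET):* at each object, at most one agent is strictly above another agent.
- *Task allocation with unqualified agents (TAU):* at each object, at most one agent is strictly below another agent.

DA solves the first type and top trading cycles (TTC) solves the second. Their work does not decide whether the third type is solvable. If it were, it would be a third basic family of solvable problems, alongside the two classical ones.

The basic TAU structure is $U_n$. It has $n$ agents and, for each agent $v$, a task $\bar v$ for which only $v$ is unqualified. For example, $U_4$ is

$$
\begin{aligned}
\bar a&:\ b\sim c\sim d\ \succ\ a, &\qquad \bar b&:\ a\sim c\sim d\ \succ\ b,\\
\bar c&:\ a\sim b\sim d\ \succ\ c, &\qquad \bar d&:\ a\sim b\sim c\ \succ\ d.
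\end{aligned}
$$

Stability asks very little here: $v$ may receive $\bar v$ only if nobody else desires it. We show that $U_n$ is nevertheless unsolvable for large $n$ (Theorem 4.1). This yields the following classification.

**Main Theorem.** *There is a constant $n_0$ such that, for every priority structure with at least $n_0$ agents satisfying (A) and (B), the following are equivalent:*

1. *The structure is solvable.*
2. *The structure is strict or HET.*
3. *DA or TTC, run with a fixed tie-breaking, is strategyproof and constrained efficient.*

Our second result explains why some condition on the priorities is needed for a simple classification.

**Theorem (see Theorem C.2).** *Deciding solvability is coNP-hard, even when the only tie is between two agents at one object. There are unsolvable structures of unbounded size whose proper restrictions are all solvable.*

### 1.1 Intuition and layout of the proof

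We take our method from Thomas's classification of the priorities for which DA is obviously strategyproof [Tho21]. That work observes that the property passes to restrictions of the priorities, refutes it on small patterns using a few preference lists per agent, and shows that every remaining structure contains such a pattern. Solvability also passes to restrictions, so we need one unsolvable pattern that occurs in every large reversible TAU structure.

The basic constraint is the following. Suppose $a$ lists $\bar a$ and then $x$, while $c$ lists $x$ and then $\bar a$. If $c$ fails to get $x$, she displaces $a$ from $\bar a$. Now $a$ must not get $x$, because the two agents could swap. So the loser of a contest can disqualify a rival by choosing where to go next.

Our pattern has two contests, among three agents each, for objects $x$ and $y$. Auxiliary agents pass a loser's displacement along, and they disqualify a contestant when two displacements meet. We first show that the winner of $y$ cannot depend on where the displacements from the contest for $x$ end up. We then send one of these displacements to a place where it disqualifies the winner of $y$, which is a contradiction.

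The obstacle is that a strategyproof mechanism can use any part of one agent's report as a signal for breaking ties among other agents. For instance, it can react to the names of the auxiliary agents on a list. We handle this by choosing the pattern after the mechanism. By Ramsey's theorem, a large market has a restriction on which the mechanism depends only on the relative order of names, and the argument is arranged so that this order is of no use.

Appendix A sets up these tools and Appendix B derives the contradiction.

### 1.2 Discussion

The impossibility holds for all deterministic mechanisms. It assumes no anonymity, non-bossiness or group incentive property, and its proof uses only lists of length at most three.

The constant $n_0$ comes from Ramsey's theorem and is enormous. We do not determine the smallest unsolvable $U_n$, so the classification remains open for markets with fewer than $n_0$ agents. The reduction to three types is due to [EW18]. What is new in the Main Theorem is the elimination of the third type.

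### 1.3 Additional related work

Ergin [Erg02] characterizes the strict priorities for which stability is compatible with Pareto efficiency. Ehlers and Erdil [EE10] and Han [Han18] study this question with ties. Solvability requires only constrained efficiency, and holds for all strict priorities. Abdulkadiroğlu, Pathak and Roth [APR09] show that no strategyproof mechanism Pareto dominates DA with a given tie-breaking. Recent work still describes the characterization in [EW18] as partial [EY26].

Several of our tools come from elsewhere. Restricting priorities to prove impossibility for DA goes back to Ashlagi and Gonczarowski [AG18]. Using Ramsey's theorem to obtain order invariance is due to Yao [Yao81], and was applied to distributed algorithms by Naor and Stockmeyer [NS95]. Our auxiliary agents resemble the comparator gates of Mayr and Subramanian [MS92]. Lemma A.5 uses an argument in the style of impartial selection [HM13], and borrows the word "broker" from Pycia and Ünver [PU17]. The covering problem in Appendix C is of the kind studied by Arkin et al. [ABC+18].

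## 2 Preliminaries and prior results

### 2.1 Mechanisms and solvability

There are finitely many agents and objects, with one copy of each object. A *priority structure* gives each object $o$ a weak order $\succeq_o$ over the agents. Each agent reports a strictly ordered list of acceptable objects. A *matching* gives each agent at most one object from her list, and gives no object to two agents.

An agent *desires* a listed object if she is unmatched or prefers it to her assignment. She *reaches* an object if she holds or desires it. A matching is *stable* if, whenever $i$ desires $o$, the object is held by some $j\succeq_o i$. It is *constrained efficient* if it is stable and no stable matching Pareto dominates it for the agents.

A *mechanism* maps report profiles to matchings. It is *strategyproof* if no agent ever gains by misreporting. A priority structure is *solvable* if some strategyproof mechanism always outputs a constrained efficient matching.

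We use two immediate consequences of strategyproofness. In both, the other agents' reports are fixed.

- **(S1)** Whether an agent gets the first object on her list does not depend on the rest of her list.
- **(S2)** If some report gets her $o$, then every list containing $o$ gets her $o$ or an earlier object.

### 2.2 Monotonicity of solvability

A *restriction* of a priority structure is obtained by deleting agents and objects.

**Lemma 2.1.** *Every restriction of a solvable structure is solvable.*

*Proof.* Run the mechanism with deleted agents reporting empty lists and with nobody listing a deleted object. At such profiles the two markets have the same stable matchings. ∎

### 2.3 Prior results

**Theorem 2.2** ([EW18, Theorem 1]). *A solvable priority structure with at least four agents that satisfies (A) and (B) is strict, HET or TAU.*

For strict priorities, DA outputs the stable matching that every agent weakly prefers to all other stable matchings [GS62]. It is strategyproof [DF81, Rot82]. TTC is strategyproof and Pareto efficient, and it gives each agent an outcome at least as good as any object at which she has top priority [Pap00, AS03].

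## 3 Proof that strict and HET priorities are solvable

This direction is known [EW18], and we recall the short argument.

**Proposition 3.1.** *DA solves strict priorities. TTC with any fixed tie-breaking solves HET priorities.*

*Proof.* The first claim is immediate from Section 2.3. Under HET, a Pareto efficient matching is unstable only if some agent desires an object at which she is the unique top agent. TTC excludes this. Its outcome is therefore stable and Pareto efficient. ∎

## 4 Proof of main theorem

The remaining ingredient is the following theorem, proved in Appendices A and B.

**Theorem 4.1.** *There is a constant $n_0\ge4$ such that $U_n$ is unsolvable for every $n\ge n_0$.*

*Proof of the Main Theorem.* Proposition 3.1 shows that (2) implies (3), and (3) clearly implies (1).

Suppose (1) holds and (2) fails. By Theorem 2.2 the structure is TAU. Since it is not HET, some object ranks one agent $v$ strictly below all the others. By (B), every other agent $w$ is strictly below $v$ at some object. By TAU, that object ties all agents other than $w$. So every agent has a task, and $U_n$ is a restriction of the structure, where $n\ge n_0$ is the number of agents. This contradicts Lemma 2.1 and Theorem 4.1. ∎

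## A Key technical lemmas

By Lemma 2.1, it suffices to show that some $U_n$ is unsolvable. In Appendices A and B we assume, for contradiction, that every $U_n$ is solvable.

### A.1 Order invariance

Consider a market with four sorts of indices, each ranging over $[N]=\{1,\dots,N\}$.

| Index | Agent | Objects | Default report |
|---|---|---|---|
| $A$-index $i$ | contender $A_i$ | $\bar A_i$ | $(\bar A_i,x)$ |
| $B$-index $i$ | contender $B_i$ | $\bar B_i$ | $(\bar B_i,y)$ |
| relay index $i$ | relay $s_i$ | $\bar s_i$ | $(\bar s_i)$ |
| gate $t$ | guard $r_t$ | $\bar r_t,\ z_t$ | $(\bar r_t)$ |

All agents are tied at $x$, at $y$ and at each $z_t$. This market is the restriction of $U_{5N+2}$ obtained by deleting $N+2$ agents and keeping their tasks. So it is solvable.

An index is *involved* in a profile if its agent makes a non-default report, or if some non-default report lists one of its objects. In every stable matching, an agent with an uninvolved index gets her own task. We may therefore let the indices range over $\mathbb Q$, provided that each profile involves finitely many of them.

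**Lemma A.1.** *On these profiles there is a strategyproof, constrained efficient mechanism $f$ that is* order invariant*: relabeling each sort by an increasing bijection of $\mathbb Q$ relabels the outcome in the same way.*

*Proof.* Fix $K$, and fix a mechanism solving the market on $[N]$. Let $D=(D_1,\dots,D_4)$ be a tuple of index sets, one for each sort, each of size at most $2K$. Color $D$ by the behavior of the mechanism on profiles involving only indices in $D$, after renaming each $D_\sigma$ increasingly as $1,\dots,|D_\sigma|$. The number of colors does not depend on $N$.

Apply the product Ramsey theorem [GRS90] once for each vector of sizes. For large $N$, this gives sets $H_1,\dots,H_4$ of size $2K$ such that the color of a tuple of subsets $D_\sigma\subseteq H_\sigma$ depends only on their sizes.

Given a profile involving at most $K$ rational indices of each sort, map these indices increasingly into the $H_\sigma$, run the mechanism, and map the outcome back. The result does not depend on the chosen maps. This defines an order invariant, constrained efficient mechanism $f_K$ on such profiles. It is strategyproof because any two of them can be mapped simultaneously.

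For each $K$ there are finitely many mechanisms with these properties, and each restricts to one for every smaller $K$. König's lemma gives $f$. ∎

All outcomes below are those of $f$. We compare relays by their indices.

### A.2 Wirings

*Team $A$* is $\{A_1,A_2,A_3\}$, with *prize* $x$. *Team $B$* is $\{B_1,B_2,B_3\}$, with prize $y$. All other contenders always make their default reports. A *wiring* is a profile of the following form.

- Each team member is *parked* (default report) or *active*. An active member with prize $\pi$ reports $(\pi)$, or reports $(\pi,\bar s)$ for a relay $s$. In the latter case she *uses* $s$.
- Each relay $s$ is *idle* (default report) or is *routed to* a gate $t$, meaning that she reports $(\bar s,z_t,\bar r_t)$.
- Each guard $r_t$ is idle or *aims at* a team member $j$, meaning that she reports $(\bar r_t,\bar j)$. No two guards aim at the same member.

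An active member *wins* if she gets her prize, and *loses* otherwise. An agent whose list begins with her own task is *bumped* if she does not get it. By stability, this happens exactly when another agent reaches that task. Hence, in a wiring:

- A relay is bumped exactly when some contender using her loses.
- The guard $r_t$ is bumped exactly when at least two bumped relays are routed to $t$.
- A parked member is bumped exactly when a bumped guard aims at her.

The next two lemmas identify changes that the mechanism must ignore. Each change leads from a wiring to a wiring.

**Lemma A.2.** *Whether an active member $j$ wins is unaffected by:*

*(a) changing which relay, if any, $j$ uses;*

*(b) changing the report of a relay that no contender other than $j$ uses;*

*(c) changing the report of a guard $r_t$, if at most one of the relays used by contenders other than $j$ is routed to $t$.*

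*Proof.* Part (a) is (S1). For (b) and (c), let $v$ be the relay or guard. In both wirings, replace $j$'s report by $(\pi,\bar v)$. By (S1), this does not affect whether $j$ wins.

Now nobody other than $j$ and $v$ reaches $\bar v$. This is clear in (b). In (c), at most one bumped relay is routed to $t$, and she gets $z_t$. So $v$ gets $\bar v$ exactly when $j$ wins. By (S1), whether $v$ gets $\bar v$ is the same under both of her reports. ∎

**Lemma A.3.** *If all contenders using a relay $s$ win, they all still win after $s$ is rerouted.*

*Proof.* They all win exactly when $s$ gets $\bar s$. Apply (S1) to $s$. ∎

The next lemma uses constrained efficiency.

**Lemma A.4.** *Suppose $l$ wins in a wiring in which $r_t$ aims at $l$, exactly two relays $s,s'$ are routed to $t$, and the only user of $s$ is a teammate $k$ of $l$. If $l$ is then parked, either $k$ wins or $s'$ is not bumped.*

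*Proof.* Suppose that after parking $l$, the agent $k$ loses and $s'$ is bumped. Then $s$, $r_t$ and $l$ are bumped too. By (S2), $l$ gets her prize $\pi$. Every reached object is assigned, so $r_t$ holds $\bar l$, the agent $k$ holds $\bar s$, and $s,s'$ hold $z_t,\bar r_t$ in some order.

Redistribute these five objects:
$$k\leftarrow\pi,\qquad s\leftarrow\bar s,\qquad s'\leftarrow z_t,\qquad r_t\leftarrow\bar r_t,\qquad l\leftarrow\bar l .$$
This is a Pareto improvement, so it creates no new desires. Nobody now desires $\bar s$, $\bar r_t$ or $\bar l$, and all agents are tied at $\pi$ and $z_t$. The new matching is therefore stable, contradicting constrained efficiency. ∎

### A.3 Three contenders

A *duel* is a wiring in which one member of a team is parked and the other two are active.

**Lemma A.5.** *Fix the reports of all agents outside a team, as in a wiring, with no guard aiming at that team.*

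*(a) The winner of a duel does not depend on which relays the duelists use. One of the members with index 1 or 3, called the* broker*, loses both of her duels.*

*(b) When all three members are active, the broker never wins, and the winner depends only on the broker's report.*

*Proof.* (a) The parked member is not bumped, so exactly one duelist wins. By (S1), neither duelist can change the winner by changing her second entry.

When both duelists report $(\pi)$, the three duels are increasing relabelings of one another. So the smaller index always wins, or the larger index always wins. Name the members $\alpha,\beta,c$ so that $\alpha$ beats $\beta$ and $c$, and $\beta$ beats $c$. Then $c$ has index 1 or 3.

(b) In this part we also let a member list a teammate's task second. When all three list $\pi$ first, exactly one of them gets it.

*Claim.* If $k$ loses the duel in which $l$ is parked, then $l$ does not win when $k$ reports $(\pi,\bar l)$ and the third member reports $(\pi)$ or $(\pi,\bar k)$.

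Suppose $l$ wins, and park her. If $k$ reported $(\pi)$, the third member would win with either of her two reports, by (S1). Applying (S1) to $k$, we see that $k$ also loses with the report $(\pi,\bar l)$. So $k$ gets $\bar l$, and $l$ gets $\pi$ by (S2). Swapping these two objects is a stable Pareto improvement. This proves the claim.

Let $\alpha$ report $(\pi)$ and let $\beta$ report $(\pi,\bar c)$. By the claim, $c$ does not win. If $c$ reports $(\pi,\bar\beta)$, the claim also excludes $\beta$, so $\alpha$ wins. If $c$ reports $(\pi,\bar\alpha)$, it excludes $\alpha$, so $\beta$ wins.

Thus $\alpha$ wins at some triple of reports $(P_\alpha,P_\beta,P_c)$, and $\beta$ wins at some $(Q_\alpha,Q_\beta,Q_c)$. Suppose $c$ wins at some $(R_\alpha,R_\beta,R_c)$. Consider the winner at $(Q_\alpha,R_\beta,P_c)$, and apply (S1).

- If it is $\alpha$, then both $\alpha$ and $c$ win at $(R_\alpha,R_\beta,P_c)$.
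- If it is $\beta$, then both $\beta$ and $\alpha$ win at $(Q_\alpha,P_\beta,P_c)$.
- If it is $c$, then both $c$ and $\beta$ win at $(Q_\alpha,R_\beta,Q_c)$.

Each case is impossible, so $c$ never wins. Once $c$'s report is fixed, the winner is $\alpha$ or $\beta$, and by (S1) neither of them can change it. ∎

## B Proof of Theorem 4.1

Let $k$ be a member of team $B$, and let $b,b'$ be the other two. A *background* is one of the following specifications.

- **(I)** $k$ is parked, and $s_0$ and $r_0$ are idle.
- **(II)** $k$ uses $s_0$, which is routed to gate $0$. The guard $r_0$ is idle or aims at a fixed one of $b,b'$.

Let $t=(t_1,t_2,t_3)$ be a triple of distinct nonnegative gates. A *$t$-wiring* is a wiring with the given background in which:

- each $A_i$ uses $s_i$, which is routed to $t_i$;
- $b$ and $b'$ are active, and each uses no relay or a relay of positive index;
- every relay other than $s_0,\dots,s_3$ is idle or is routed to a positive gate;
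- every guard other than $r_0$ is idle.

For a member $j$ of team $A$, we write $s_j$ and $t_j$ for her relay and gate.

A background is *safe* if $k$ does not get $y$ in any $t$-wiring, for any $t$. In that case exactly one of $b,b'$ wins. By Lemma A.2(a), we may make both use no relay without changing the winner. By Lemma A.2(b), we may then idle all relays other than $s_0,\dots,s_3$. So the winner of $y$ depends only on $t$, and we call her $V(t)$.

### B.1 The winner of $y$ ignores the gates

**Proposition B.1.** *For every safe background, there is a member $c$ of team $A$ such that $V(t)$ is the same for all $t$ with $t_c>0$.*

*Proof.* **Step 1: the contest for $x$.** Say that $b,b'$ are *in order* if $b$ uses a relay $q$ routed to $u$ and $b'$ uses a relay $q'$ routed to $u'$, where $s_0<q<q'$ and $0<u<u'$. In this step we consider wirings with the given background in which $b,b'$ are in order and all guards other than $r_0$ are idle.

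Consider a duel in team $A$. By Lemmas A.5(a) and A.2(b), its winner is unchanged if the duelists use no relay and all unused relays are made idle. For a given pair of duelists, the resulting profiles are increasing relabelings of one another. So team $A$ has the same broker $c$ in all these wirings.

Let $J=(1,\infty)$ if $c=A_1$, and $J=(0,3)$ if $c=A_3$. The relays of the other two members have indices in $J$. Fix relays $p<p'$ with indices in $J$ such that those two relays lie strictly between $p$ and $p'$.

Now suppose that all of team $A$ is active, that $c$ uses $s_c$ routed to $t_c>0$, and that $q,q'$ have indices in $J$. By Lemmas A.5(b) and A.2(b), the winner of $x$ is unchanged if the other two members use no relay and all unused relays are made idle. By order invariance, there are members $w_L,w_R\ne c$ such that
$$
w_L\text{ wins whenever }t_c<u<u',\qquad w_R\text{ wins whenever }u<u'<t_c. \tag{1}
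$$

From now on, all triples $t$ have $t_c>0$.

**Step 2: $V$ does not depend on the gates of $w_L$ and $w_R$.** Let $w=w_L$, and take $t$ with $t_w>t_c$.

- If $V(t)=b$, let $b$ use $s_w$, and let $b'$ use $p'$, routed above $t_w$.
- If $V(t)=b'$, let $b'$ use $s_w$, and let $b$ use $p$, routed strictly between $t_c$ and $t_w$.

In this $t$-wiring $V(t)$ wins, and $w$ wins by (1). These two agents are the users of $s_w$. By Lemma A.3, both still win when $s_w$ is rerouted. Hence $V(t')=V(t)$ for every $t'$ that differs from $t$ only in coordinate $w$. That coordinate can always be moved above $t_c$, so $V$ does not depend on it.

For $w=w_R$ the argument is the same, with $t_w$ and the gate of $p$ or $p'$ chosen in $(0,t_c)$.

If $w_L\ne w_R$, it follows that $V$ depends only on $t_c$. Otherwise, put $a=w_L=w_R$ and let $a'$ be the third member of team $A$.

**Step 3: $V$ does not depend on the gate of $a'$.** Suppose it does. Then there are $t_c>0$ and $\tau,\tau'\neq t_c$ such that, whatever $t_a$ is,
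$$V=b\ \text{ if }t_{a'}=\tau,\qquad V=b'\ \text{ if }t_{a'}=\tau'.$$
Choose $0<u<u'$ so that $(u,u')$ contains every positive number among $t_c,\tau,\tau'$. For the rest of this step, $p$ is routed to $u$ and $p'$ is routed to $u'$.

For $\theta\in\{\tau,\tau'\}$ and $q,q'\in\{p,p',s_a,s_{a'}\}$, let $Q(\theta;q,q')$ be the wiring with the given background in which:

- $a$ is parked, and $r_{t_c}$ aims at $a$;
- $c$ uses $s_c$, and both $s_c$ and $s_a$ are routed to $t_c$;
- $a'$ uses $s_{a'}$, which is routed to $\theta$;
- $b$ uses $q$, and $b'$ uses $q'$;
- all remaining relays and guards are idle.

*Claim 1. If $b,b'$ are in order in $Q(\theta;q,q')$, then $c$ loses.*

Among the relays used by contenders other than $c$, only $s_a$ can be routed to $t_c$. By Lemma A.2(c), idling $r_{t_c}$ does not affect whether $c$ wins. What remains is a duel covered by Step 1, and $c$ loses it.

*Claim 2. The agent $b$ wins in $Q(\tau;s_a,p')$, and $b'$ wins in $Q(\tau';p,s_a)$.*

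For the first statement, set $t_{a'}=\tau$ and choose $t_a\in(t_c,u')\setminus\{\tau\}$. Consider the $t$-wiring in which $b$ uses $s_a$ and $b'$ uses $p'$. Here $b$ wins, and $a$ wins by (1). Make three changes in turn.

1. Aim $r_{t_c}$ at $a$. Only $s_c$ is routed to $t_c$, so $a$ and $b$ still win, by Lemma A.2(c).
2. Reroute $s_a$ to $t_c$. Both still win, by Lemma A.3.
3. Park $a$. This gives $Q(\tau;s_a,p')$.

In the last wiring $b,b'$ are in order, so $c$ loses by Claim 1. Lemma A.4, with $l=a$, $s=s_c$ and $s'=s_a$, shows that $s_a$ is not bumped. So $b$ wins.

The second statement is proved in the same way. Set $t_{a'}=\tau'$, choose $t_a\in(u,t_c)\setminus\{\tau'\}$, and let $b$ use $p$ and $b'$ use $s_a$. This proves Claim 2.

By Claim 2 and Lemma A.2(a),
$$
b\text{ wins in }Q(\tau;p,p'),\qquad b'\text{ wins in }Q(\tau';p,p'). \tag{2}
$$

At least one of $\tau,\tau'$ is positive. Suppose $\tau>0$, and consider $Q(\tau;s_{a'},p')$. There $b$ wins, by (2) and Lemma A.2(a). The agents $b,b'$ are in order, so $c$ loses. Nobody uses $s_a$, so $r_{t_c}$ and $a$ are not bumped. Hence $a'$ wins.

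Both users of $s_{a'}$ therefore win. By Lemma A.3, $b$ wins in $Q(\tau';s_{a'},p')$. By Lemma A.2(a), she wins in $Q(\tau';p,p')$, contradicting (2).

If instead $\tau'>0$, start from $Q(\tau';p,s_{a'})$. The same argument shows that $b'$ wins in $Q(\tau;p,p')$, which again contradicts (2).

**Step 4.** In all cases, $V(t)$ depends only on $t_c$. Any positive gate can be sent to any other by an increasing bijection of $\mathbb Q$ that fixes $0$. By order invariance, $V$ is constant. ∎

### B.2 The contradiction

We apply Proposition B.1 twice.

**Finding the broker of team $B$.** Background (I) with $B_2$ parked is safe, because $B_2$ is never bumped. So the duel between $B_1$ and $B_3$ has the same winner for all $t$ with positive coordinates. This background does not involve gate $0$. Shifting all gates by $1$ therefore shows that the winner is the same for every $t$. From now on, let $k$ be the loser of this duel.

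Fix the reports outside team $B$ as in any $t$-wiring with background (II) and $r_0$ idle. Consider the duel between $B_1$ and $B_3$ in which neither uses a relay. By Lemma A.2(b), idling $s_0$ does not change its winner, so $k$ loses it. Since the broker has index 1 or 3,
$$
k\text{ is the broker of team }B\text{ for all such outside reports.} \tag{3}
$$

**Background (II) is safe.** In any $t$-wiring, at most one relay used by a contender other than $k$ is routed to $0$. By Lemma A.2(c), we may idle $r_0$ without affecting whether $k$ wins. She then loses, by (3) and Lemma A.5(b).

**Disqualifying the winner.** From here on, $b$ and $b'$ use no relay and all relays other than $s_0,\dots,s_3$ are idle. Fix a triple $t^\circ$ with positive coordinates. Let $b$ be the winner of $y$ in the $t^\circ$-wiring with background (II) and $r_0$ idle.

Aim $r_0$ at $b$. Only $s_0$ is routed to $0$, so $b$ still wins, by Lemma A.2(c). Fix this background, and let $c$ be given by Proposition B.1. Then $V(t)=b$ whenever $t_c>0$.

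Park $b$ in the $t^\circ$-wiring. At least one of the two members of team $A$ other than $c$ loses. Call her $j$, and let $t$ be $t^\circ$ with coordinate $j$ replaced by $0$.

In the $t$-wiring, $b$ wins, $r_0$ aims at $b$, and exactly $s_0$ and $s_j$ are routed to $0$. Park $b$ in this wiring.

- The agent $j$ still loses, by Lemma A.2(b). So $s_j$ is bumped.
- The agent $k$ loses. Indeed, by Lemma A.2(c) we may idle $r_0$, and then $k$ loses her duel by (3).

This contradicts Lemma A.4 with $l=b$, $s=s_0$ and $s'=s_j$. Hence some $U_n$ is unsolvable, and Lemma 2.1 completes the proof of Theorem 4.1. ∎

## C Extension to arbitrary priorities

We now drop (A) and (B). Consider a structure whose only tie is $i\sim_o j$, with at most one agent $k$ above this tie.

A *ladder* consists of distinct agents $j=w_0,w_1,\dots,w_m=k$ and distinct objects $q_1,\dots,q_m\ne o$ such that $w_{\ell-1}\succ_{q_\ell}w_\ell$ for each $\ell$. If nobody is above the tie, there is no ladder. The next lemma adapts the improvement cycles of [EE08] and the tie-breaking arguments of [EE08, EW18].

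**Lemma C.1.** *(a) If there is no ladder, the structure is solvable.*

*(b) If some ladder avoids $i$ and has $i\succ_{q_1}w_1$, the structure is unsolvable.*

*Proof.* (a) Run DA with the tie broken in favor of $i$. Suppose its outcome $\mu$ is Pareto dominated by a stable matching $\nu$. Then $\nu$ is unstable for the tie-broken priorities, so $\nu$ gives $o$ to $j$ while $i$ desires it. Thus $i$ desires $o$ at $\mu$ as well, and $\mu$ gives $o$ to $k$.

Each agent whose assignment changes takes an object that she desires at $\mu$. That object is held at $\mu$ by another such agent, so these agents permute their objects. Put $w_0=j$ and $q_\ell=\mu(w_{\ell-1})$, and let $w_\ell$ be the agent who takes $q_\ell$. Since $j$ takes $k$'s object, this sequence arrives at $k$. By stability of $\mu$, it is a ladder.

(b) Put $q_{m+1}=o$. Let $w_\ell$ report $(q_\ell,q_{\ell+1})$ for $1\le\ell\le m$, let $i$ and $j$ report $(o)$, and let everyone else report an empty list. One of $i,j$ does not get $o$. Their roles in what follows are symmetric, so say it is $i$.

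Change her report to $(o,q_1)$. By (S1) she still does not get $o$, so she reaches $q_1$. By stability and induction, no $w_\ell$ with $\ell\ge1$ gets $q_\ell$. So $k$ reaches $o$, and $j$ is unmatched. Giving $o$ to $i$ and $q_\ell$ to each $w_\ell$ is then a stable Pareto improvement. ∎

**Theorem C.2.** *Deciding solvability is coNP-hard for structures with a single two-way tie. For every $L\ge1$, there is an unsolvable structure with $L+3$ agents whose proper restrictions are all solvable.*

*Proof.* Suppose we are given a set of *colors*, each consisting of pairwise disjoint closed subintervals of $[0,L]$ with integer endpoints. A *cover* chooses at most one interval of each color so that the chosen intervals have union $[0,L]$.

Build a structure with agents $i,j,v_0,\dots,v_L$, where $k=v_L$, and with the following objects.

- The object $o$ has priority $k\succ i\sim j$, followed by the other agents in any strict order.
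- The object $o'$ has priority $v_L\succ\dots\succ v_1\succ i\succ j\succ v_0$.
- Each color is an object. Its priority is obtained from $v_L\succ\dots\succ v_0\succ i\succ j$ by reversing the block $v_\alpha,\dots,v_\beta$ for each of its intervals $[\alpha,\beta]$.

*This structure is unsolvable exactly when a cover exists.* Given a cover, start a ladder with $q_1=o'$ and $w_1=v_0$. From $v_h$ with $h<L$, take a chosen interval $[\alpha,\beta]\supseteq[h,h+1]$, and step to $v_\beta$ using its color. No color is used twice, so Lemma C.1(b) applies.

Conversely, if the structure is unsolvable, it has a ladder by Lemma C.1(a). Give $v_h$ height $h$, and give $i$ and $j$ height $0$. For each $h\in\{1,\dots,L\}$, some step of the ladder goes from height below $h$ to height at least $h$. That step takes place within a reversed block whose interval contains $[h-1,h]$. The ladder uses each color at most once, so these intervals form a cover.

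*Hardness.* Satisfiability is NP-hard for formulas in which each variable occurs once negatively and twice positively. To see this, use the construction of [Tov84], which replaces the occurrences of a variable by copies linked in a cycle of implications, and then negate copies as needed.

Given such a formula, divide the line into a segment of length two for each variable, then a unit spacer, then a unit segment for each clause. Give the spacer its own color. Each occurrence of a variable is a color with two intervals. One is the segment of its clause. The other is the whole segment of its variable if the occurrence is negative, and one half of that segment if it is positive. The two positive occurrences get different halves.

A satisfying assignment gives a cover: use false occurrences on the variable segments and true occurrences on the clause segments. Conversely, a cover must use, on each variable segment, either the negative occurrence or both positive occurrences. Set the variable to true if the negative occurrence is used there, and to false otherwise. Every occurrence used on a clause segment is then true. So the formula is satisfiable exactly when the structure is unsolvable.

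*Minimal examples.* Take $L$ colors, where the $h$-th consists of the single interval $[h-1,h]$. The structure is unsolvable. Every ladder begins with $o'$ and $v_0$, and gains at most one unit of height per step. It therefore uses every $v_h$ and every color. So a proper restriction either has no tie or has no ladder, and in both cases it is solvable. ∎
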